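\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{A thinning proof of the non-asymptotic bounds for the $\ell_\infty$ estimator\\ in linear regression with uniform noise}
\author{Claude}
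\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yi and Neykov proved that, in linear regression with uniform noise, the Chebyshev estimator
\[
\hat\beta\in\argmin_\beta\|Y-\Xb\beta\|_\infty
\]
has error at most $C_p/n$ with high probability. We give a one-paragraph proof of their main theorem, with the same error bound and a smaller failure probability. The observations whose noise exceeds a fixed threshold form a binomial thinning of the sample, and the only estimate needed is the generating function of their number. We also prove their sufficient condition on the design by testing a single random vector. The same thinning gives a short analysis of Chebyshev's LASSO, which removes the powers of $\log n$ from its rate and corrects an exponent in the original statement.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies of $(X,Y)$, where $Y=\ip{X}{\beta^*}+\varepsilon$, $X\in\RR^p$, and $\varepsilon\sim U([-a,a])$ is independent of $X$. The Chebyshev estimator minimizes the largest absolute residual. It converges at rate $1/n$, because an observation with $|\varepsilon_i|$ close to $a$ confines the estimator to a half-space whose boundary passes close to $\beta^*$.

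The main theorem of \citet[Theorem 2.2]{YN} makes this quantitative. If the convex hull of $m$ randomly signed design vectors is likely to contain a centered ball of radius $\xi$, then the error is of order $am/(\xi n)$. The purpose of this paper is to prove that theorem, and the two upper bounds that accompany it, by simpler means.

\subsection{Related work and contributions}

The rate $1/n$ goes back to \citet{RZ} and \citet{SS} for simple regression, and \citet{Knight} found the limit law in fixed dimension. The set of parameters compatible with bounded noise is also studied in system identification \citep{BCT,Li} and in quantization \citep{PW,Jacques}. The finite-sample bounds in \citet{PW}, \citet{Jacques} and \citet{Li} are for bounded or Gaussian designs and use coverings. We know of no other proof of the theorem of Yi and Neykov in its full generality.

Yi and Neykov sort the errors and keep the $m$ largest. They locate the $m$-th order statistic by a lemma based on Bernstein's inequality, and then take a convex combination of the corresponding constraints. We fix a threshold instead, and average over the number of errors that exceed it. This has three consequences.

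\begin{enumerate}
\item Their main theorem follows from the binomial theorem and $1+x\le e^x$, with no sorting, no order-statistics lemma and no Bernstein inequality (Theorem~\ref{thm:main}).
\item Their condition on the design, which we prove without a net (Theorem~\ref{thm:design}), yields the rate by one substitution. The auxiliary parameter $L$ of their bounds then disappears (Corollary~\ref{cor:rate}).
\item For Chebyshev's LASSO, their proof derives two-sided bounds on most of the selected observations. It then applies the restricted eigenvalue theorem of \citet{Zhou} to every large subsample. We only average one inequality in two ways (Theorem~\ref{thm:lasso}).
\end{enumerate}

The deterministic ingredients, namely the ``critical inequality'' \eqref{eq:critical} and its use with a ball in a convex hull, are due to Yi and Neykov. Thresholding the noise near its boundary is standard in system identification \citep{BCT,Li}, and bounding an indicator by an exponential is the device of \citet{Chernoff}. Our random test vector is a first-moment form of the usual volumetric argument. For the LASSO we use the cone of \citet{BRT} and a lower bound in the style of the small-ball method \citep{KM}, which \citet{DLR} applied to basis pursuit with an $\ell_\infty$ constraint.

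\subsection{Organization}

Section~\ref{sec:main} proves the main theorem and the condition on the design, and is self-contained. Section~\ref{sec:lasso} states the results on Chebyshev's LASSO, which are proved in Appendix~\ref{app}. Section~\ref{sec:disc} is a short discussion. References to \citet{YN} are to the arXiv version.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\BB$ for its closed unit ball in $\RR^p$, $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The vector $v_S$ is the restriction of $v$ to the coordinates in $S$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

\section{Linear model with uniform noise}\label{sec:main}

Write the model as $Y=\Xb\beta^*+\varepsilon$, where $\Xb$ has rows $X_1,\dots,X_n$, and let
\begin{equation}\label{eq:K}
K=\{\beta\in\RR^p:\|Y-\Xb\beta\|_\infty\le a\},\qquad R=\sup_{\beta\in K}\|\beta-\beta^*\|.
\end{equation}
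Since $\beta^*\in K$, every Chebyshev estimator lies in $K$, whether or not $a$ is known. A bound on $R$ covers it and every other estimator with values in $K$.

Put $Z_i=\sign(\varepsilon_i)X_i$. These are i.i.d.\ copies of $Z=\eta X$, where $\eta$ is a uniform sign independent of $X$. They are independent of $|\varepsilon_1|,\dots,|\varepsilon_n|$. For a given $\xi>0$, define
\[
q_k=\PP\big(\xi\BB\not\subset\conv\{Z_1,\dots,Z_k\}\big),\qquad k\ge0 .
\]
This sequence is non-increasing, and $q_0=1$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that $q_m\le\gamma$ for some $m\in[n]$. Then for every $L>0$, with probability at least $1-\gamma-e^{-L}$,
\[
R\le\frac{a(L+1)m}{\xi n}.
\]
\end{theorem}

\begin{remark}
Theorem 2.2 of \citet{YN} is this statement with $m=\lceil f(p,\gamma)\rceil$ in their notation, and with the larger term $\exp(-L^2/(8L/3+2))$ in place of $e^{-L}$. The condition $m\le n$ is implicit there, since their proof selects $m$ observations. It cannot be omitted, because $K$ is unbounded when $n<p$.
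\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\in(0,1]$ let $I=I_t=\{i:|\varepsilon_i|\ge a(1-t)\}$. The $i$-th residual of any $\beta$, multiplied by $\sign(\varepsilon_i)$, equals $|\varepsilon_i|+\ip{Z_i}{\beta^*-\beta}$. Hence
\begin{equation}\label{eq:critical}
\ip{Z_i}{\beta^*-\beta}\le at+\|Y-\Xb\beta\|_\infty-a\qquad\text{for all } i\in I.
\end{equation}
So for $\beta\in K$ the half-space $\{x:\ip{x}{\beta^*-\beta}\le at\}$ contains $\conv\{Z_i:i\in I\}$. It contains $\xi\BB$ only if $\xi\|\beta-\beta^*\|\le at$. As $I$ is independent of the $Z_i$, and $|I|\sim\operatorname{Bin}(n,t)$, we get
\begin{align}
\PP(R>at/\xi)&\le\EE\, q_{|I|},\label{eq:thin}\\
\EE\, z^{|I|}&=(1-t+tz)^n\le e^{-nt(1-z)}\qquad(0<z<1).\label{eq:pgf}
\end{align}
Take $t=\min\{1,(L+1)m/n\}$. If $t=1$, then $\EE\,q_{|I|}=q_n\le\gamma$. Otherwise take $z=1/(1+L)$, so that $nt(1-z)=Lm$. We have $q_k\le\gamma+z^{k-m+1}$ for all $k$: the first term suffices if $k\ge m$, and the second is at least $1$ if $k<m$. Therefore
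\[
\EE\,q_{|I|}\le\gamma+(1+L)^{m-1}e^{-Lm}\le\gamma+e^{-L}.\qedhere
\]
\end{proof}

\begin{remark}
The proof applies equally to continuous symmetric noise on $[-a,a]$. One replaces $at$ throughout by a number $\tau$ with $\PP(|\varepsilon|\ge a-\tau)=t$, and obtains the bound $R\le\tau/\xi$.
\end{remark}

\subsection{A sufficient condition on the design}

Yi and Neykov verify the hypothesis of the main theorem by a covering argument. It is enough to guess the separating direction at random.

\begin{theorem}\label{thm:design}
Suppose that for some $\xi,\Upsilon>0$,
\[
\rho:=\frac12\sup_{\|u\|=1}\PP\big(|\ip{Z}{u}|\le2\xi\big)+\PP\big(\|Z\|\ge\Upsilon\big)<\frac12 .
\]
Then $q_k\le(3+\Upsilon/\xi)^p\,(1/2+\rho)^k$ for all $k\ge0$.
\end{theorem}

\begin{remark}
The bound in Section 2.1 of \citet{YN} has the same hypothesis and the prefactor $(1+2\Upsilon/\xi)^p$. Ours is smaller, because $\rho<1/2$ forces $\Upsilon>2\xi$: otherwise the two events in the definition of $\rho$ would cover the sample space. Every symmetric law is the law of some $\eta X$, so the two statements have the same scope.
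\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $r=\xi/(\xi+\Upsilon)$, and draw $w$ uniformly from $(1+2r)\BB$, independently of the $Z_i$. Let $A$ be the event that $\|w\|\ge1$ and that each $i\in[k]$ satisfies $\ip{Z_i}{w}\le2\xi$ or $\|Z_i\|\ge\Upsilon$. Conditioning on $w$ and using the symmetry of $Z$ gives $\PP(A)\le(1/2+\rho)^k$.

Now condition on $Z_1,\dots,Z_k$, and suppose that their convex hull misses a point of $\xi\BB$. By separation, some unit vector $u$ has $\ip{Z_i}{u}\le\xi$ for all $i\in[k]$. If $w$ falls in the ball $(1+r)u+r\BB\subset(1+2r)\BB$, then $\|w\|\ge1$, and $\ip{Z_i}{w}\le(1+r)\xi+r\Upsilon=2\xi$ whenever $\|Z_i\|<\Upsilon$. So $A$ occurs, and hence
\[
\PP(A)\ge q_k\Big(\frac{r}{1+2r}\Big)^p=q_k\,(3+\Upsilon/\xi)^{-p}.\qedhere
\]
\end{proof}

The rate $C_p/n$ now follows directly from \eqref{eq:thin}.

\begin{corollary}\label{cor:rate}
Under the hypothesis of Theorem~\ref{thm:design}, let $\gamma\in(0,1)$ and
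\[
D=\frac{p\log(3+\Upsilon/\xi)+\log(1/\gamma)}{1/2-\rho}.
\]
If $n\ge D$, then $R\le aD/(\xi n)$ with probability at least $1-\gamma$.
\end{corollary}

\begin{proof}
Insert Theorem~\ref{thm:design} into \eqref{eq:thin}, and use \eqref{eq:pgf} with $z=1/2+\rho$ and $t=D/n$.
\end{proof}

\begin{example}
Let $X\sim N(0,\Sigma)$, where $\Sigma$ has smallest eigenvalue $\lambda_{\min}>0$. Take $\xi=\sqrt{\lambda_{\min}}/4$ and $\Upsilon=\sqrt{20\tr\Sigma}$. The bound on the Gaussian density and Markov's inequality give $\rho\le1/5+1/20=1/4$. Put
\[
H=p\log\big(3+18\sqrt{\tr\Sigma/\lambda_{\min}}\,\big)+\log(1/\gamma).
\]
If $n\ge4H$, then $R\le16aH/(n\sqrt{\lambda_{\min}})$ with probability at least $1-\gamma$.
\end{example}

\section{The $\ell_1$ penalized $\ell_\infty$ estimator}\label{sec:lasso}

Let $\beta^*$ be supported on a set $S$ of size $s\ge1$. Chebyshev's LASSO is any
\begin{equation}\label{eq:lasso}
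\hat\beta\in\argmin_\beta\ \|Y-\Xb\beta\|_\infty+\lambda\|\beta\|_1 .
\end{equation}
As in Section 3 of \citet{YN}, we assume that $X=\Sigma^{1/2}\zeta$ with $\Sigma_{jj}=1$ for all $j$, and that for some $\sigma,\kappa>0$:
\begin{itemize}
\item[(i)] $\EE\ip{\zeta}{u}^2=1$ and $\EE\exp(\ip{\zeta}{u}^2/\sigma^2)\le2$ for every unit vector $u$;
\item[(ii)] $\|\Sigma^{1/2}v\|\ge\kappa\|v\|$ whenever $\|v_{S^c}\|_1\le2\|v_S\|_1$.
\end{itemize}
These conditions imply $\kappa\le1\le\sigma$. We do not need their bound on $\|\Sigma\|_{\mathrm{op}}$ or their lower bounds on $p$ in terms of $s$ and $n$.

\begin{theorem}\label{thm:lasso}
Let $0<\lambda\le\kappa/(12\sigma^2\sqrt s)$ and $C=4608$. If $p\ge2$ and $n\ge C\sigma^2\lambda^{-2}\log p$, then with probability at least $1-4/p$ every solution of \eqref{eq:lasso} satisfies
\[
\|\hat\beta-\beta^*\|_1\le\frac{6Ca\sigma^2\log p}{\lambda^3n}.
\]
\end{theorem}

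\begin{remark}
Regard $a,\sigma,\kappa$ as constants. The largest admissible $\lambda$ gives the rate $s^{3/2}\log p/n$. Yi and Neykov take $\lambda=\kappa/((4+\epsilon)\sqrt s\log n)$, which is admissible once $\log n\ge3\sigma^2$. For this choice we obtain $s^{3/2}\log p\,(\log n)^3/n$. Our sample size condition is then implicit in their proof, which selects order $s\log p\,(\log n)^2$ observations.

This rate is also the one reached at the end of their proof. The statement of their theorem, however, displays $(\log n)^2$ in place of $(\log n)^3$. The next result, applied with $s=\kappa=1$, shows that the exponent must be $3$.
\end{remark}

\begin{proposition}\label{prop:sharp}
Let $p=n$, $a=1$, $X\sim N(0,\mathbf I_p)$ and $\lambda=1/(c\log n)$ for a fixed $c>0$. For any $\beta^*$, with probability tending to one, every solution of \eqref{eq:lasso} satisfies $\|\hat\beta-\beta^*\|_1\gtrsim\log p/(\lambda^3n)$.
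\end{proposition}

\section{Discussion}\label{sec:disc}

In all three upper bounds the noise enters only through \eqref{eq:critical} and \eqref{eq:pgf}. What remains in each case is a statement about $k$ i.i.d.\ symmetric vectors, and any better estimate of $q_k$ can be inserted in \eqref{eq:thin}. For instance, the deeper results of \citet{HLO} on random convex hulls give $q_k\le\gamma$ for $k\gtrsim(p+\log(1/\gamma))/(1/2-\rho)$. With Theorem~\ref{thm:main}, this removes the factor $\log(3+\Upsilon/\xi)$ from the rate. We have not revisited the lower bounds of Yi and Neykov, and we do not claim that the rate in Theorem~\ref{thm:lasso} is minimax.

\appendix
\section{Proofs for Chebyshev's LASSO}\label{app}

We first record a standard deviation bound and a moment bound. Let $\mu(v)=\EE\ip{Z}{v}_+$.

\begin{lemma}\label{lem:dev}
Under the assumptions of Section~\ref{sec:lasso}, $\mu(v)\ge\|\Sigma^{1/2}v\|/(3\sigma^2)$ for all $v$. Moreover, for $k\ge1$ and $\delta>0$, with probability at least $1-4p\exp(-k\delta^2/(32\sigma^2))$, all $v\in\RR^p$ satisfy
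\begin{equation}\label{eq:dev}
\frac1k\sum_{i=1}^k\ip{Z_i}{v}\ge-\delta\|v\|_1,\qquad
\frac1k\sum_{i=1}^k\ip{Z_i}{v}_+\ge\mu(v)-\delta\|v\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\Sigma^{1/2}v\|=1$ and $W=\ip{Z}{v}$. Then $W$ is symmetric, $\EE W^2=1$, and expanding the exponential in (i) gives $\EE W^{2l}\le l!\,\sigma^{2l}$ for $l\ge1$. By H\"older's inequality, $1\le(\EE|W|)^2\,\EE W^4\le8\sigma^4\mu(v)^2$, which proves the first claim. Since $(2l)!\ge2^l(l!)^2$, we also have $\EE e^{\theta W}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$. This applies to each coordinate of $Z$, because $\Sigma_{jj}=1$.

Let $\eta_i$ be independent uniform signs, and let $F$ be convex and increasing on $[0,\infty)$. We use two textbook inequalities. Symmetrization \citep[Lemma 2.3.1]{VW} states, for a class of integrable functions $f$, that
\[
\EE F\Big(\sup_f\Big|\sum_i\big(f(Z_i)-\EE f(Z)\big)\Big|\Big)\le\EE F\Big(2\sup_f\Big|\sum_i\eta_if(Z_i)\Big|\Big).
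\]
Contraction \citep[Theorem 4.12]{LT} states, for bounded $T\subset\RR^k$ and $1$-Lipschitz $\phi$ with $\phi(0)=0$, that
\[
\EE F\Big(\frac12\sup_{x\in T}\Big|\sum_i\eta_i\phi(x_i)\Big|\Big)\le\EE F\Big(\sup_{x\in T}\Big|\sum_i\eta_ix_i\Big|\Big).
\]
Take $\phi(x)=x$ or $\phi(x)=x_+$, and put $\Delta=\sup_{\|v\|_1\le1}|\sum_{i\le k}(\phi(\ip{Z_i}{v})-\EE\phi(\ip{Z}{v}))|$. For $\theta>0$ the two inequalities give
\[
\EE e^{\theta\Delta}\le\EE\exp\Big(4\theta\Big\|\sum_{i\le k}\eta_iZ_i\Big\|_\infty\Big)\le2p\,e^{8k\theta^2\sigma^2}.
\]
With $\theta=\delta/(16\sigma^2)$, Markov's inequality yields $\PP(\Delta>k\delta)\le2p\exp(-k\delta^2/(32\sigma^2))$. A union bound over the two choices of $\phi$ and positive homogeneity give \eqref{eq:dev}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lasso}]
Let $t=C\sigma^2\log p/(\lambda^2n)\le1$, $I=I_t$, $\delta=\lambda/6$ and $z=\exp(-\lambda^2/(1152\sigma^2))$. Since $\lambda\le\sigma$, we have $1-z\ge\lambda^2/(2304\sigma^2)$. By Lemma~\ref{lem:dev} and \eqref{eq:pgf}, the set $I$ is nonempty and $(Z_i)_{i\in I}$ satisfies \eqref{eq:dev}, except with probability at most
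\[
4p\,\EE z^{|I|}\le4p\,e^{-2\log p}=4/p .
\]
Work on this event and put $v=\beta^*-\hat\beta$. Comparing $\hat\beta$ with $\beta^*$ in \eqref{eq:lasso} gives $\|Y-\Xb\hat\beta\|_\infty-a\le\lambda(\|v_S\|_1-\|v_{S^c}\|_1)$. So by \eqref{eq:critical},
\begin{equation}\label{eq:basic}
\ip{Z_i}{v}\le at+\lambda\big(\|v_S\|_1-\|v_{S^c}\|_1\big)\qquad\text{for all }i\in I.
\end{equation}

If $\|v_{S^c}\|_1>2\|v_S\|_1$, the right side is at most $at-\lambda\|v\|_1/3$. Averaging \eqref{eq:basic} over $I$ gives
\[
-\tfrac16\lambda\|v\|_1\le at-\tfrac13\lambda\|v\|_1 .
\]
Otherwise $\|v\|_1\le3\sqrt s\,\|v\|$, so (ii) and the lemma give $\mu(v)\ge\kappa\|v\|_1/(9\sigma^2\sqrt s)\ge\frac43\lambda\|v\|_1$. Averaging the positive parts in \eqref{eq:basic} then gives
\[
\big(\tfrac43-\tfrac16\big)\lambda\|v\|_1\le at+\lambda\|v\|_1 .
\]
In both cases $\|v\|_1\le6at/\lambda$, as claimed.
\end{proof}

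\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We exhibit a vector with a small objective value, and then use \eqref{eq:critical}. Each of the finitely many events below has probability tending to one. Let $t=\log n/(32\lambda^2n)$, so that $t\to0$ and $nt\to\infty$. By Chebyshev's inequality, $k:=|I_t|\le2nt$ and $|I_{t/4}|\ge nt/8$. Condition on the $|\varepsilon_i|$. The $Z_i$ remain i.i.d.\ standard Gaussian vectors.

The coordinates of $G=k^{-1/2}\sum_{i\in I_t}Z_i$ are i.i.d.\ $N(0,1)$. Each is at most $-\sqrt{\log n}$ with probability $n^{-1/2+o(1)}$, so the set $J$ of such coordinates has $|J|\ge n^{1/3}$. Let $u$ equal $1/|J|$ on $J$ and zero elsewhere. Given $G$, each $\ip{Z_i}{u}$ is Gaussian with variance at most $n^{-1/3}$. Its mean is at most $-\sqrt{(\log n)/k}\le-4\lambda$ for $i\in I_t$, and is zero for $i\notin I_t$. By a union bound, all $n$ of these variables lie within $\lambda$ of their means.

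Put $\beta=\beta^*-tu/(4\lambda)$. Its signed residuals $|\varepsilon_i|+t\ip{Z_i}{u}/(4\lambda)$ are then at most $1-3t/4$, both for $i\in I_t$ and for $i\notin I_t$. They are also at least $-1/2$, since $\max_i\|Z_i\|_\infty\le3\sqrt{\log n}$. Thus $\|Y-\Xb\beta\|_\infty\le1-3t/4$, while $\lambda\|\beta\|_1\le\lambda\|\beta^*\|_1+t/4$. Comparing $\hat\beta$ with $\beta$, and writing $v=\beta^*-\hat\beta$, we get
\[
\|Y-\Xb\hat\beta\|_\infty\le1-t/2+\lambda\|v\|_1 .
\]
Now \eqref{eq:critical}, with $t/4$ in place of $t$, gives $\ip{Z_i}{v}\le-t/4+\lambda\|v\|_1$ for $i\in I_{t/4}$. The average of these $Z_i$ has $\ell_\infty$ norm at most $2\sqrt{(\log n)/|I_{t/4}|}\le32\lambda$. Averaging therefore yields $33\lambda\|v\|_1\ge t/4$, that is, $\|v\|_1\ge\log n/(4224\lambda^3n)$.
\end{proof}

\end{document}
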